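\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Optimal non-uniform bounds for self-normalized sums]{Optimal non-uniform bounds for Edgeworth expansions in self-normalized limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F05; secondary 60F10, 62E20}
\keywords{Edgeworth expansion, self-normalized sums, optimal weight, local limit theorem, relative entropy, total variation}

\begin{abstract}
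We consider self-normalized sums of centered i.i.d.\ random variables with a finite absolute moment of order $s$. We determine the weights $w$ for which $w(x)$ times the error of the Edgeworth expansion is $o(n^{-(s-2)/2})$ uniformly on the real line. For $s\ge4$ and a symmetric law satisfying Cram\'er's condition, this holds if and only if $w(x)=o(|x|^{5-2s}e^{x^2/2})$. Without symmetry, under a condition weaker than non-singularity, the critical weight on each half-line is $|x|^{-\kappa}e^{\gamma x^2/2}$. We identify $\gamma$ for all $s\ge2$, and $\kappa$ whenever the expansion has a correction term. The method also gives expansions for the density, in total variation and in relative entropy. They need neither symmetry nor moments beyond those that occur in the expansion.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider i.i.d.\ random variables $X,X_1,X_2,\dots$ with $\E X=0$ and $\E X^2=1$, and put
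\[
S_n=\sum_{j=1}^nX_j,\qquad V_n=\Big(\sum_{j=1}^nX_j^2\Big)^{1/2},\qquad T_n=S_n/V_n,
\]
with $T_n=0$ on $\{V_n=0\}$. Let $F_n$ be the distribution function of $T_n$, let $\mu_j=\E X^j$, and write $\Phi$ and $\phi$ for the standard normal distribution function and density. If $\E|X|^s<\infty$ for some $s\ge2$ and $m=\lfloor s\rfloor$, the Edgeworth expansion of $F_n$ and its error are
\[
\Phi^Q_{m,n}(x)=\Phi(x)+\sum_{r=1}^{m-2}Q_r(x)n^{-r/2},\qquad \Delta_n(x)=|F_n(x)-\Phi^Q_{m,n}(x)|.
\]
Here $Q_r/\phi$ is a polynomial determined by $\mu_3,\dots,\mu_{r+2}$; see Section \ref{s.terms}. For instance,
\begin{equation}\label{eq.Q12}
Q_1(x)=\tfrac16\mu_3(2x^2+1)\phi(x),\qquad\text{and}\qquad Q_2(x)=\tfrac1{12}\mu_4(x^3-3x)\phi(x)\quad\text{if }\mu_3=0.
\end{equation}

The uniform error is well understood. Asymptotic normality was characterized in \cite{GGM97}, and the Berry--Esseen bound is proved in \cite{BG96}. The theory of smooth functions of means \cite{BG78} gives expansions under twice the natural number of moments. Hall \cite{Hal87} obtained them for Student's statistic under the natural integer moments and non-singularity, and one term is available for non-lattice laws \cite{BP03}. Das \cite[Theorem 2.8]{Das} recently proved a uniform remainder $O(n^{-(s-2)/2})$ for real $s>3$ under Cram\'er's condition for $(X,X^2)$.

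Less is known about the dependence on $x$. For the normal approximation itself there are exponential non-uniform bounds \cite{WJ99} and relative error bounds \cite{Sha99,JSW03}, with a skewness correction in \cite{WH09}. Levels proportional to $\sqrt n$ are treated in \cite{Sha97,JSZ04}. Jirak and Peer \cite{JP} give expansions of any order with a relative error at levels of order $\sqrt{\log n}$. On the whole line, the strongest result for arbitrary order that we know of is due to Beckedorf and Rohde \cite[Theorem 1.1]{BR}: if $X$ is symmetric and non-singular, then
\begin{equation}\label{eq.BR}
\sup_{x\in\R}\,(1+|x|)^m\Delta_n(x)=o\big(n^{-(s-2)/2}(\log n)^{(s+2m)/2}\big).
\end{equation}

In this article we remove the logarithm and the symmetry from \eqref{eq.BR}, and we find the best possible weight. Our smoothness condition is
\begin{equation}\tag{C}\label{C}
\limsup_{|t|\to\infty}\ \sup_{t'\in\R}\big|\E e^{i(tX+t'X^2)}\big|<1 .
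\end{equation}
It holds for all non-singular laws. For symmetric laws it is equivalent to Cram\'er's condition $\limsup_{|t|\to\infty}|\E e^{itX}|<1$ (Lemma \ref{l.C}). The weight is governed by
\[
\Lambda(u,\theta)=\log\E\exp\big(\theta(uX-u^2X^2/2)\big),\qquad
\gamma_+=\sup\{\theta>0:\ \Lambda(u,\theta)\le0\text{ for all }u>0\}.
\]
Let $\gamma_-$ be the same quantity for $-X$, and let $\gamma=\min(\gamma_+,\gamma_-)$. Thus $\gamma$ is the largest constant with $\E\exp(\lambda X-\lambda^2X^2/(2\gamma))\le1$ for all real $\lambda$, an inequality of the type studied in \cite{PKL04}. Always $0<\gamma\le1$. Symmetry implies $\gamma=1$, while $\mu_3\ne0$ implies $\gamma<1$ (Lemma \ref{l.real}).

\begin{theorem}\label{t.gauss}
Assume \eqref{C} and $\E|X|^s<\infty$ for some $s\ge2$. Then for every $\theta<\gamma$,
\begin{equation}\label{eq.gauss}
\sup_{x\in\R}\,e^{\theta x^2/2}\Delta_n(x)=o\big(n^{-(s-2)/2}\big).
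\end{equation}
For every $\theta>\gamma$, the supremum tends to infinity.
\end{theorem}

When the expansion has a correction term, we can describe all admissible weights. Suppose first that $\gamma_+<1$. Then the set $\Z=\{u>0:\Lambda(u,\gamma_+)=0\}$ is finite and non-empty (Section \ref{s.tails}). Put $\alpha(u)=\partial_\theta\Lambda(u,\gamma_+)$. For $u_*\in\Z$, let $k(u_*)$ be the order of the zero at $u_*$ of the non-negative analytic function
\begin{equation}\label{eq.k}
u\longmapsto-\Lambda(u,\gamma_+)+\big(\alpha(u)-\alpha(u_*)\big)^2,
\end{equation}
and let $k_+=\max_{u_*\in\Z}k(u_*)$. This is an even integer, equal to $2$ if all these zeros are non-degenerate. Now define
\[
\kappa_+=\begin{cases}
2s-5&\text{if }\gamma_+=1\text{ and }\mu_3=0,\\
3s-7&\text{if }\gamma_+=1\text{ and }\mu_3\ne0,\\
s-2-2/k_+&\text{if }\gamma_+<1.
\end{cases}
\]
Let $\kappa_-$ be the same quantity for $-X$, and set
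\[
w_*(x)=(1+|x|)^{-\kappa_\pm}\exp(\gamma_\pm x^2/2)\qquad\text{for }\pm x\ge0 .
\]
The following is our main result.

\begin{theorem}\label{t.weight}
Assume \eqref{C} and $\E|X|^s<\infty$, where either $s\ge4$, or $s\ge3$ and $\mu_3\ne0$. Let $w:\R\to[0,\infty)$ be locally bounded. Then
\[
\sup_{x\in\R}\,w(x)\Delta_n(x)=o\big(n^{-(s-2)/2}\big)
\quad\Longleftrightarrow\quad
w(x)=o(w_*(x))\ \text{ as }|x|\to\infty .
\]
The equivalence remains true with $O$ in place of $o$ on both sides.
\end{theorem}

The weight is therefore optimal for each individual law. For $s\ge4$ and every symmetric law with Cram\'er's condition it is
\[
w_*(x)=(1+|x|)^{5-2s}e^{x^2/2}.
\]

One ingredient of Theorem \ref{t.weight} is an expansion with a relative error. Put $\ell=2$ if $s\ge3$ and $\mu_3=0$, and $\ell=3$ otherwise. For $y\ge1$ let
\[
L_n(y)=n\,\E\min\Big\{\Big|\frac{yX}{\sqrt n}\Big|^m,\Big|\frac{yX}{\sqrt n}\Big|^{m+1}\Big\},\qquad
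R_n(y)=L_n(y)+\Big(\frac{y^\ell}{\sqrt n}\Big)^{m-1}.
\]

\begin{theorem}\label{t.rel}
Assume \eqref{C} and $\E|X|^s<\infty$ for some $s\ge2$. For every $K>0$ there is a constant $C$ such that
\[
\Delta_n(x)\le C\big(1-\Phi(|x|)\big)R_n(1+|x|)\qquad\text{whenever }R_n(1+|x|)\le K.
\]
\end{theorem}

For suitable $K$, this covers $|x|\le n^{1/6}$ if $s\ge3$, and $|x|\le n^{1/4}$ if $s\ge4$ and $\mu_3=0$. For $m=2$, a bound of this form is known without any smoothness condition \cite{JSW03}.

We turn to densities. Write $q_r=Q_r'$ and $\phi^q_{m,n}=(\Phi^Q_{m,n})'$, and consider the condition
\begin{equation}\tag{D}\label{D}
(S_\nu,V_\nu^2)\text{ has a bounded density for some }\nu .
\end{equation}
It holds if $X$ has a bounded density \cite[Proposition 4.2]{BR}.

\begin{theorem}\label{t.llt}
Assume \eqref{D} and $\E|X|^s<\infty$ for some $s\ge2$. For all large $n$, $T_n$ has a density $f_n$ such that, for every $\theta<\gamma$,
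\[
\sup_{x\in\R}\,e^{\theta x^2/2}|f_n(x)-\phi^q_{m,n}(x)|=o\big(n^{-(s-2)/2}\big).
\]
Moreover, for every $K$ there is $C$ such that $|f_n(x)-\phi^q_{m,n}(x)|\le C\phi(x)R_n(1+|x|)$ whenever $n$ is large and $R_n(1+|x|)\le K$.
\end{theorem}

In comparison, \cite[Theorem 1.2]{BR} assumes symmetry and $2m$ moments, and gives $o(n^{-(m-3)/2})$ with the weight $(1+|x|)^m$.

Next we expand the relative entropy $D(T_n\|Z)=\int f_n\log(f_n/\phi)$ with respect to a standard normal variable $Z$. Such expansions were obtained for $S_n/\sqrt n$ in \cite{BCG13}, and for $T_n$ under symmetry in \cite{BR}.

\begin{theorem}\label{t.ent}
Assume \eqref{D} and the moment conditions of Theorem \ref{t.weight}. Put $j=1$ if $\mu_3\ne0$ and $j=2$ if $\mu_3=0$, and let $\sigma=s-2+j$. Then
\[
D(T_n\|Z)=\sum_{1\le l\le\sigma/2}\frac{c_l}{n^l}+o(n^{-\sigma/2}),\qquad
c_l=\sum_{i=2}^{2l}\frac{(-1)^i}{i(i-1)}\sum_{\substack{r_1,\dots,r_i\ge j\\ r_1+\dots+r_i=2l}}\int_\R\frac{q_{r_1}\cdots q_{r_i}}{\phi^{i-1}}\dd x .
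\]
\end{theorem}

For example, a symmetric law with a bounded density and four moments satisfies $D(T_n\|Z)=\mu_4^2/(12n^2)+o(n^{-2})$. In \cite[Theorem 1.3]{BR}, twelve moments are used to reach this term.

\begin{theorem}\label{t.tv}
Assume that $X$ is non-singular and $\E|X|^s<\infty$ for some $s\ge2$. Then for every $\theta<\gamma$,
\[
\int_\R e^{\theta x^2/2}\,\big|\mathrm d(F_n-\Phi^Q_{m,n})\big|(x)=o\big(n^{-(s-2)/2}\big).
\]
\end{theorem}

The case $\theta=0$, $s=m$ is proved in \cite[Theorem 1.5]{BR} under symmetry, a bounded density and $2m$ moments.

Three questions are not settled here. We do not determine the polynomial factor in the best weight for densities. Nor do we determine it for $F_n$ when $\Phi^Q_{m,n}=\Phi$, which is the non-uniform Berry--Esseen problem. Finally, we do not examine how far \eqref{C} can be weakened.

Unlike \cite{Hal87,BR}, we do not condition on $|X_1|,\dots,|X_n|$. We use an exact inversion formula involving only the Laplace transforms of the ordinary sums $uS_n-u^2V_n^2/2$, whose summands are bounded above. The use of these sums and of their exponential tilts goes back to Shao \cite{Sha97}; see also \cite{JSW03}. Transforms of the pair $(S_n,V_n^2)$ were used to find limit laws in \cite{LMRS73}. The idea of adding a small normal variable is taken from \cite{BR}.

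Section \ref{s.pre} fixes notation. Section \ref{s.clt} proves \eqref{eq.gauss} and Theorem \ref{t.rel}. Section \ref{s.opt} proves Theorem \ref{t.weight} and the last assertion of Theorem \ref{t.gauss}. Sections \ref{s.llt} and \ref{s.ent} treat the other three theorems, and the appendix contains the proofs of three auxiliary lemmas.

\section{Notation and preliminaries}\label{s.pre}

The letters $c,C$ denote positive constants that may change from line to line. They depend on the law of $X$, on $s$ and on parameters that are held fixed, but never on $n$, $x$ or a variable of integration. We write $\jx=1+|x|$ and often use $|T_n|\le\sqrt n$. Besides $L_n$ and $R_n$ we need
\[
D_n(y)=L_n(y)+(y^\ell/\sqrt n)^{4-\ell}.
\]
All three functions increase in $y\ge1$. The definitions and dominated convergence give
\begin{gather}
R_n(Ay)\le A^{3m}R_n(y),\qquad D_n(Ay)\le A^{3m}D_n(y)\qquad(A\ge1),\label{eq.double}\\
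L_n(y)\le Cy^sn^{-(s-2)/2},\qquad n^{-(m-1)/2}\le R_n(1)=o\big(n^{-(s-2)/2}\big),\label{eq.R1}\\
D_n(y)=y^2\eta(y/\sqrt n),\quad\text{where $\eta$ is increasing and }\eta(0+)=0.\label{eq.eta}
\end{gather}
If $R_n(y)\le K$, then $D_n(y)\le C$ and $y\le Cn^{1/4}$.

\subsection{The terms of the expansion}\label{s.terms}

Give the variable $z$ degree one and the variable $\omega$ degree two; the same grading is used in \cite{Das,JP}. Define polynomials $h_j,\lambda_j,p_r$ in $(z,\omega)$ by the formal identities
\[
e^{z\xi-\omega\xi^2}=\sum_{j\ge0}h_j\xi^j,\qquad
\log\sum_{j\ge0}\mu_jh_j\eps^j=\sum_{j\ge2}\lambda_j\eps^j,\qquad
\exp\sum_{r\ge1}\lambda_{r+2}\eps^r=\sum_{r\ge0}p_r\eps^r .
\]
We only use $\lambda_j$ for $j\le m$ and $p_r$ for $r\le m-2$, which involve no moment beyond $\mu_m$. Both $h_j$ and $\lambda_j$ are homogeneous of degree $j$. In particular,
\[
\lambda_2=\tfrac12z^2-\omega,\qquad\lambda_3=\mu_3(\tfrac16z^3-z\omega),\qquad\lambda_4=\mu_4(\tfrac1{24}z^4-\tfrac12z^2\omega+\tfrac12\omega^2)-\tfrac12\lambda_2^2 .
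\]
Set $\tilde p_r=p_r-\partial_\omega p_r$. We define $Q_r$ by the first of the following formulas, and the second follows from the Leibniz rule:
\begin{equation}\label{eq.Qdef}
\begin{split}
Q_r(x)&=p_r(\partial_a,-\partial_b)\,\Phi(x\sqrt b-a)\big|_{a=0,\,b=1},\\
q_r(x)&=\tilde p_r(\partial_a,-\partial_b)\,\big[b^{-1/2}\phi(x\sqrt b-a)\big]\big|_{a=0,\,b=1}.
\end{split}
\end{equation}
A short computation gives \eqref{eq.Q12}. These are the usual Edgeworth terms. Indeed, both sets of terms are polynomials in the moments, and by Theorem \ref{t.gauss} and uniqueness of asymptotic expansions they agree for non-singular laws with all moments finite.

For $r\ge1$, every monomial of $p_r$ has positive degree, at most $\ell r$ and of the same parity as $r$. Hence
\begin{equation}\label{eq.degree}
Q_r/\phi\text{ is a polynomial of degree at most }\ell r-1,\qquad q_r(-x)=(-1)^rq_r(x).
\end{equation}
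Replacing $X$ by $-X$ turns $T_n$ into $-T_n$ and $q_r(x)$ into $q_r(-x)$. It therefore suffices to treat $x\ge0$, provided that the estimates apply to both $\P(T_n>x)$ and $\P(T_n\ge x)$. This is true of all estimates below.

\subsection{Smoothness and exponential tilting}

\begin{lemma}\label{l.C}
Condition \eqref{C} holds if $X$ is non-singular, if \eqref{D} holds, or if $X$ is symmetric and satisfies Cram\'er's condition.
\end{lemma}

For $u>0$ and $\Re\zeta>0$ put
\begin{gather*}
Y(u)=uX-u^2X^2/2,\qquad U_n(u)=uS_n-u^2V_n^2/2,\\
\psi(u,\zeta)=\E e^{\zeta Y(u)},\qquad\chi(u,\zeta)=\E X^2e^{\zeta Y(u)}.
\end{gather*}
Then $U_n(u)$ is a sum of $n$ independent copies of $Y(u)$, and
\begin{equation}\label{eq.Y}
Y(u)\le\min\{1/2,\ 1-u^2X^2/4\}.
\end{equation}
The function $\Lambda=\log\psi$ is real analytic on $(0,\infty)^2$. It is convex in $\theta$, with $\Lambda(u,0)=0$, and $\Lambda(u,\theta)\ge-\theta u^2/2$ by Jensen's inequality. Under \eqref{C} no $Y(u)$ is degenerate, so the convexity is strict. Under the \emph{tilted law} with parameters $(u,\theta)$, the $X_j$ are i.i.d.\ with density $e^{\theta Y(u)}/\psi(u,\theta)$ with respect to the law of $X$.

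\begin{lemma}\label{l.real}
Uniformly in $0<\theta\le2$,
\begin{equation}\label{eq.small-u}
\psi(u,\theta)=1+\theta(\theta-1)u^2/2+o(u^2)\qquad(u\to0),
\end{equation}
and $\psi(u,\theta)\le1+Cu^2$ for all $u$. We have $0<\gamma_\pm\le1$, with $\gamma=1$ if $X$ is symmetric, and $\gamma<1$ if $\E|X|^3<\infty$ and $\mu_3\ne0$.
\end{lemma}

Since $\psi(u,2)\to\P(X=0)<1$ as $u\to\infty$, we can fix $u_1\ge1$ with $\sup_{u\ge u_1}\psi(u,2)<1$.

\begin{lemma}\label{l.cf}
Assume \eqref{C}. For $0<u\le u_1$, $0<\theta\le2$ and $t\in\R$,
\[
|\psi(u,\theta+it)|\le\psi(u,\theta)\exp\big(-c\min\{1,u^2t^2\}\big).
\]
\end{lemma}

\section{Gaussian bounds for Edgeworth expansions of the distribution function}\label{s.clt}

From now on we assume \eqref{C} and $\E|X|^s<\infty$.

\smallskip\noindent\emph{Structure of the proof.} We add a very small normal variable to $S_n$ and write the density of the resulting ratio as a double integral (Lemma \ref{l.inv}). The integrand has a product form and can be expanded with $m$ moments (Lemma \ref{l.exp}). On a suitable contour the integral of its modulus is of order $\phi(x)$, so no power of $x$ is lost (Proposition \ref{p.main}). A tail bound (Lemma \ref{l.tail}) then allows us to integrate in $x$ and to remove the perturbation.

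\subsection{The perturbed setting}

Let $A_n=S_n/\sqrt n$, $B_n=V_n^2/n$ and $\delta=\exp(-n^{3/4})$. Let $Z$ be standard normal and independent of the sample. On $\{V_n>0\}$, the variable $T_n^\delta=(A_n+\delta Z)/\sqrt{B_n}$ has the sub-probability density
\[
f_n^\delta(x)=\E\Big[\frac{\sqrt{B_n}}{\delta}\,\phi\Big(\frac{x\sqrt{B_n}-A_n}{\delta}\Big)\Big].
\]
For $x\ge0$, a measurable function $\theta:(0,\infty)\to(0,\infty)$ and a function $G(z,\omega)$, define
\[
\I_x[G]=\frac1{(2\pi)^{3/2}}\int_0^\infty\!\!\int_\R v\,\zeta^{1/2}e^{-\zeta x^2/2}\,G\big(\zeta v,\zeta v^2/2\big)\dd t\dd v,\qquad\zeta=\theta(v)+it,
\]
with the principal square root.

\begin{lemma}\label{l.inv}
Let $a\in\R$ and $b,\sigma>0$, and let $p$ be a polynomial. For every choice of $\theta(\cdot)$,
\[
\I_x\big[p(z,\omega)e^{\sigma^2z^2/2+az-b\omega}\big]=p(\partial_a,-\partial_b)\Big[\frac1{\sigma\sqrt b}\,\phi\Big(\frac{x\sqrt b-a}{\sigma}\Big)\Big].
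\]
\end{lemma}

\begin{proof}
By Cauchy's theorem, the inner integral does not depend on $\theta(v)$. Take $\theta(v)=1/v$ and put $z=\zeta v=1+i\tau$. The left-hand side becomes
\[
\frac1{(2\pi)^{3/2}}\int_0^\infty\!\!\int_\R v^{-1/2}z^{1/2}\,p(z,zv/2)\,e^{\sigma^2z^2/2+az-z(bv+x^2/v)/2}\dd\tau\dd v .
\]
This converges absolutely and locally uniformly in $(a,b)$. By differentiation under the integral we may thus assume $p=1$. The classical formula
\[
\int_0^\infty v^{-1/2}e^{-z(bv+x^2/v)/2}\dd v=\Big(\frac{2\pi}{zb}\Big)^{1/2}e^{-zx\sqrt b}
\]
extends from $z>0$ to $\Re z>0$ by analytic continuation. We are left with
\[
\frac1{2\pi\sqrt b}\int_\R e^{\sigma^2z^2/2-z(x\sqrt b-a)}\dd\tau=\frac1{\sigma\sqrt b}\,\phi\Big(\frac{x\sqrt b-a}{\sigma}\Big).\qedhere
\]
\end{proof}

In the rest of this subsection, $u=v/\sqrt n$, $z=\zeta v$ and $\omega=\zeta v^2/2$. Define
\begin{align*}
G_n(z,\omega)&=e^{\delta^2z^2/2}\,\E\big[B_ne^{zA_n-\omega B_n}\big]=e^{\delta^2z^2/2}\chi(u,\zeta)\psi(u,\zeta)^{n-1},\\
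\widehat G_n(z,\omega)&=e^{\lambda_2}\sum_{r=0}^{m-2}\tilde p_r\,n^{-r/2}.
\end{align*}
Apply Lemma \ref{l.inv} with $(a,b,\sigma)=(A_n,B_n,\delta)$, multiply by $B_n$ and take expectations. Apply it also with $(a,b,\sigma)=(0,1,1)$ and use \eqref{eq.Qdef}. This gives
\begin{equation}\label{eq.repr}
f_n^\delta(x)=\I_x[G_n],\qquad\phi^q_{m,n}(x)=\I_x[\widehat G_n].
\end{equation}
The first identity uses Fubini's theorem, which we justify when the contour is chosen.

\begin{lemma}\label{l.exp}
There are $\eps_0,C_0>0$ such that, if $\frac12\le\Re\zeta\le2$ and $y=1+|z|\le\eps_0\sqrt n$, then
\[
|G_n-\widehat G_n|\le C\,|e^{\lambda_2}|\,R_n(y)\exp\big(C_0D_n(y)\big).
\]
\end{lemma}

\begin{proof}
Since $|\omega|=|z|^2/(2|\zeta|)\le y^2$, a polynomial of degree $j$ is $O(y^j)$. For real $\xi$ and $0\le i\le m$,
\[
\Big|e^{z\xi-\omega\xi^2}-\sum_{j\le i}h_j\xi^j\Big|\le C\min\{|y\xi|^i,|y\xi|^{i+1}\}.
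\]
For $|y\xi|\le1$ this follows from Cauchy's estimates, because the exponential is bounded by $e^6$ on the complex disc $|\xi|\le2/y$. For $|y\xi|>1$ it holds because the exponential has modulus $\exp(\Re\zeta\,(v\xi-v^2\xi^2/2))\le e$.

Put $\eps=n^{-1/2}$ and $\xi=\eps X$. The cases $i=m$ and $i=m-2$ give
\[
\psi=\sum_{j\le m}\mu_jh_j\eps^j+O\big(L_n(y)/n\big),\qquad
\chi=\sum_{j\le m-2}\mu_{j+2}h_j\eps^j+O\big(L_n(y)/y^2\big).
\]
We have $\psi=1+O(\eps^2y^2)$, $n(\eps y)^{m+1}\le CL_n(y)$ and $h_j=-\partial_\omega h_{j+2}$. For small $\eps_0$ we may therefore take the logarithm and the quotient, and we obtain
\[
n\log\psi=\lambda_2+\sum_{r=1}^{m-2}\lambda_{r+2}\eps^r+O(L_n(y)),\qquad
\frac\chi\psi=1-\sum_{r=1}^{m-2}\partial_\omega\lambda_{r+2}\,\eps^r+O(L_n(y)).
\]
Also $\delta^2z^2=O(n\delta^2)=O(L_n(y))$.

Let $d=\eps y^\ell$. The $r$-th terms of the two sums are $O(y^{r+2}\eps^r)$, and they vanish if $r=1$ and $\ell=2$. Hence they are $O(\min\{d^r,D_n(y)\})$. It follows that $G_n=e^{\lambda_2}\big(H(1)+O(L_n(y)e^{CD_n(y)})\big)$, where
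\[
H(\xi)=\Big(1-\sum_{r=1}^{m-2}\partial_\omega\lambda_{r+2}\,(\eps\xi)^r\Big)\exp\Big(\sum_{r=1}^{m-2}\lambda_{r+2}(\eps\xi)^r\Big).
\]
The Taylor polynomial of $H$ of degree $m-2$ at zero is $\sum_{r\le m-2}\tilde p_r(\eps\xi)^r$. On $[0,1]$ we have $|H^{(m-1)}|\le Cd^{m-1}(1+d)^Ce^{CD_n(y)}$, and $(1+d)^C\le Ce^{D_n(y)}$. Taylor's formula completes the proof.
\end{proof}

\begin{proposition}\label{p.main}
For large $n$ and $|x|\le n^{1/3}$,
\begin{equation}\label{eq.main}
|f_n^\delta(x)-\phi^q_{m,n}(x)|\le C\phi(x)R_n(\jx)\exp\big(CD_n(\jx)\big)=:E_n(x).
\end{equation}
\end{proposition}

\begin{proof}
Let $x\ge0$. Put $\theta_x(v)=\min\{2,\max\{\frac12,x/v\}\}$, $\tau=vt$ and $\rho=|v-x|+|\tau|$. For $\zeta=\theta_x(v)+it$,
\[
\Re\Big(\lambda_2-\frac{\zeta x^2}2\Big)=-\frac{x^2}2-\frac{\tau^2}2-
\begin{cases}
x^2/2-v^2,&v\le x/2,\\
x(v-x)^2/(2v),&x/2\le v\le2x,\\
v^2/8-x^2/4,&v\ge2x.
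\end{cases}
\]
Each of the three expressions is at least $(v-x)^2/16$. Thus, on this contour,
\begin{equation}\label{eq.contour}
\big|e^{\lambda_2-\zeta x^2/2}\big|\le e^{-x^2/2-\rho^2/18},\qquad y=1+|z|\le2\jx+2\rho .
\end{equation}
Moreover $v|\zeta|^{1/2}\dd t\dd v\le(2+|\tau|/v)^{1/2}\dd\tau\dd v$. For every $c>0$, uniformly in $x$,
\begin{equation}\label{eq.measure}
\int_0^\infty\!\!\int_\R e^{-c\rho^2}(2+|\tau|/v)^{1/2}\dd\tau\dd v\le C.
\end{equation}

By \eqref{eq.eta} and \eqref{eq.small-u} we can fix $u_0\in(0,1)$ so small that $4u_0\le\eps_0$, $16C_0\eta(4u_0)\le1/36$, and $\psi(u,\frac12)<1$ for $0<u\le u_0$. In $\I_x[\widehat G_n]$ we use the contour $\theta_x$. In $\I_x[G_n]$ we use $\theta_x$ for $u\le u_0$, and $\theta=u_0/(2u)$ for $u>u_0$. We split the domain into three regions.

\emph{Region 1: $u\le u_0$ and $|\tau|\le u_0\sqrt n$.} Here $y\le4u_0\sqrt n$, so Lemma \ref{l.exp} applies. If $\rho\le\jx$, then $y\le4\jx$ and $D_n(y)\le CD_n(\jx)$. If $\rho>\jx$, then $y\le4\rho$ and $C_0D_n(y)\le\rho^2/36$. In both cases $R_n(y)\le C(1+\rho)^{3m}R_n(\jx)$. By \eqref{eq.contour} and \eqref{eq.measure}, this region contributes at most $E_n(x)$ to the difference of the two integrals.

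Outside Region 1 we have $\rho\ge u_0\sqrt n/2$. By the same two estimates, the remaining part of $\I_x[\widehat G_n]$ is $O(e^{-cn})$.

\emph{Region 2: $u\le u_0$ and $|\tau|>u_0\sqrt n$.} Here $|ut|>u_0$. We have $\psi(u,\theta)\le1$ if $v\ge2x$, and $\psi(u,\theta)\le1+Cx^2/n$ otherwise. Lemma \ref{l.cf} yields $|G_n|\le C\exp(Cx^2-cn-\delta^2\tau^2/2)$. The contribution to $\I_x[G_n]$ is therefore at most $C\sqrt n\,\delta^{-3/2}e^{Cx^2-cn}=O(e^{-cn})$.

\emph{Region 3: $u>u_0$.} Here $\Re z=u_0\sqrt n/2$ and
\[
\psi(u,\theta)=\E e^{u_0X/2-u_0uX^2/4}\le\psi(u_0,\tfrac12)<1 .
\]
By \eqref{eq.Y}, $\chi(u,\theta)\le C/(\theta u^2)\le C/u$. The contribution is at most
\[
Ce^{-cn}\int_{u_0\sqrt n}^\infty\frac{\sqrt n}{v^{3/2}}\dd v\int_\R|z|^{1/2}e^{-\delta^2\tau^2/2}\dd\tau\le Ce^{-cn}n^{1/4}\delta^{-3/2}=O(e^{-cn}).
\]

The last bound was obtained with the modulus inside the expectation. For $u\le u_0$, the corresponding integral is at most $C^n\sqrt n\,\delta^{-3/2}<\infty$. This justifies Fubini's theorem in \eqref{eq.repr}. Finally, $e^{-cn}\le C\phi(x)R_n(1)$ for $x\le n^{1/3}$.
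\end{proof}

By \eqref{eq.double} and \eqref{eq.eta}, for every $\theta<1$ and large $n$,
\begin{equation}\label{eq.E}
E_n(x)\le CR_n(1)e^{-\theta x^2/2},\qquad|x|\le n^{1/3}.
\end{equation}

\subsection{A bound for the tails}

\begin{lemma}\label{l.tail}
Fix $\theta_0>0$. For $n\ge2$, $x\ge1$ and every measurable function $\theta:(0,u_1]\to[\theta_0,2]$,
\[
\P(T_n\ge x)\le\frac{C\sqrt n}x\int_0^{u_1}\exp\big(n\Lambda(u,\theta(u))-\theta(u)x^2/2\big)\dd u+Ce^{-cn-x^2}.
\]
The constants do not depend on the function $\theta$.
\end{lemma}

\begin{proof}
Let $b=(x^2-1)/2$. If $T_n\ge x$ and $|uV_n-x|\le1$, then $U_n(u)\ge x^2/2-(uV_n-x)^2/2\ge b$. The integral of $uV_n^2$ over these $u$ equals $2x$. Hence
\[
\P(T_n\ge x)\le\frac n{2x}\int_0^\infty u\,\E\big[X_1^2;\,U_n(u)\ge b\big]\dd u .
\]
For $u>u_1$ we bound the expectation by $e^{-2b}\chi(u,2)\psi(u,2)^{n-1}$. Since $\int_0^\infty u\chi(u,2)\dd u\le e^2$ by \eqref{eq.Y}, this gives the last term.

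For $u\le u_1$ let $\E^*$ refer to the tilted law with parameters $(u,\theta(u))$. Then
\[
\E\big[X_1^2;\,U_n(u)\ge b\big]=e^{n\Lambda-\theta b}\,\E^*\big[X_1^2e^{-\theta(U_n(u)-b)};\,U_n(u)\ge b\big].
\]
Esseen's concentration inequality \cite[Chapter III]{Pet75} states that $\sup_a\P(a\le\xi\le a+1)\le C\int_{-1}^1|\E e^{it\xi}|\dd t$ for every random variable $\xi$. By Lemma \ref{l.cf}, given $X_1$, the sum $U_n(u)$ thus falls into any unit interval with tilted probability at most $C/(u\sqrt n)$. Also $\E^*X_1^2=\chi/\psi\le C$. Summing over the intervals $[b+j,b+j+1]$, $j\ge0$, shows that the tilted expectation is at most $C/(u\sqrt n)$.
\end{proof}

Let $0<\theta<\gamma_+$. Strict convexity gives $\Lambda(u,\theta)<0$ for all $u>0$, and with \eqref{eq.small-u} we get
\begin{equation}\label{eq.neg}
\Lambda(u,\theta)\le-cu^2,\qquad0<u\le u_1 .
\end{equation}
Lemma \ref{l.tail} now yields, for all $n$ and $x\ge0$,
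\begin{equation}\label{eq.subg}
\P(T_n\ge x)\le Ce^{-\theta x^2/2}.
\end{equation}

\subsection{Proof of \eqref{eq.gauss} and of Theorem \ref{t.rel}}

Outside an event of probability $O(e^{-cn})$ we have $B_n\ge1/4$, by Chernoff's bound, and $|Z|\le n$. Then $|T_n^\delta-T_n|\le2n\delta$. By \eqref{eq.main} and \eqref{eq.E}, the densities $f_n^\delta$ are uniformly bounded on $[-n^{1/3},n^{1/3}]$. For $0\le x\le n^{3/10}$, both $\P(T_n>x)$ and $\P(T_n\ge x)$ therefore differ from $\int_x^{n^{1/3}}f_n^\delta$ by at most
\[
Cn\delta+Ce^{-cn}+\P(T_n\ge n^{1/3}-1)\le C\exp(-cn^{2/3}).
\]
Consequently,
\begin{equation}\label{eq.int}
\Delta_n(x)\le\int_x^{n^{1/3}}E_n(y)\dd y+C\exp(-cn^{2/3}),\qquad0\le x\le n^{3/10}.
\end{equation}
In this range the last term is at most $CR_n(1)\phi(x)/\jx$. With \eqref{eq.E} we obtain, for every $\theta\in(0,1)$,
\begin{equation}\label{eq.centre}
\Delta_n(x)\le CR_n(1)e^{-\theta x^2/2},\qquad0\le x\le n^{3/10}.
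\end{equation}
Now let $0<\theta<\theta'<\gamma$. For $x>n^{3/10}$, \eqref{eq.subg} and \eqref{eq.degree} give
\[
\Delta_n(x)\le Ce^{-\theta'x^2/2}\le CR_n(1)e^{-\theta x^2/2}.
\]
In view of \eqref{eq.R1}, this proves \eqref{eq.gauss}.

Suppose next that $R_n(\jx)\le K$. Then $x\le Cn^{1/4}$, and we may assume that $n$ is large. Split the integral in \eqref{eq.int} at $2x+1$. Below this point, $E_n(y)\le C\phi(y)R_n(\jx)$ by \eqref{eq.double}. Above it, \eqref{eq.E} with $\theta=\frac12$ bounds the integral by $CR_n(1)e^{-x^2}$. Both parts are at most $C(1-\Phi(x))R_n(\jx)$, which proves Theorem \ref{t.rel}.\qed

\section{The optimal weight in the central limit theorem for self-normalized sums}\label{s.opt}

\subsection{Tails at the critical exponent}\label{s.tails}

\begin{proposition}\label{p.one}
If $\gamma_+=1$ and $\E|X|^3<\infty$, then for all $n$ and $x\ge0$,
\[
\P(T_n\ge x)\le C\,\frac{\phi(x)}{\jx}\Big(1+\frac{x^2}{\sqrt n}\Big).
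\]
\end{proposition}

\begin{proof}
We may assume $2\le x\le\sqrt n$. Apply Lemma \ref{l.tail} and substitute $v=u\sqrt n$. For $v\ge Ax$ take $\theta=\frac12$. If the constant $A$ is large, \eqref{eq.neg} bounds the integrand by $\exp(-x^2/2-cv^2)$.

For $v<Ax$ take $\theta=1\pm1/x$. We have $Ye^Y=uX+u^2X^2/2+O(|uX|^3)$, and $Y^2e^{\theta Y}\le Cu^2X^2$ for $\frac12\le\theta\le2$. Hence, for $u\le u_1$,
\[
\Lambda(u,1)\le0,\qquad\partial_\theta\Lambda(u,1)=u^2/2+O(u^3),\qquad\partial_\theta^2\Lambda(u,\theta)\le Cu^2 .
\]
With the better of the two signs, Taylor's formula gives
\begin{align*}
n\Lambda(u,\theta)-\frac{\theta x^2}2&\le-\frac{x^2}2-\frac1x\Big|n\,\partial_\theta\Lambda(u,1)-\frac{x^2}2\Big|+C\\
&\le-\frac{x^2}2-\Big(\frac{|v-x|}2-\frac{Cx^2}{\sqrt n}\Big)_++C.
\end{align*}
Integration over $v$ proves the claim.
\end{proof}

Now suppose that $\gamma_+<1$, and fix $\theta'\in(\gamma_+,1)$. By \eqref{eq.small-u} there is $u_2\in(0,u_1)$ with $\Lambda(u,\theta')\le-cu^2$ on $(0,u_2]$. By convexity, $\Lambda(u,\theta)<0$ whenever $0<\theta\le\theta'$ and $u\notin(u_2,u_1)$. If $\Lambda(\cdot,\gamma_+)$ had no zero in $[u_2,u_1]$, compactness would allow us to increase $\gamma_+$. So $\Z$ is non-empty, and it is finite by analyticity. For $u_*\in\Z$ we have $\Lambda(u_*,0)=\Lambda(u_*,\gamma_+)=0$, and strict convexity gives $\alpha(u_*)>0$.

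\begin{proposition}\label{p.less}
Let $\gamma_+<1$, and let $n$ be large. For $n^{3/10}\le x\le\sqrt n$,
\begin{equation}\label{eq.upper}
\P(T_n\ge x)\le Cn^{-1/k_+}(x/\sqrt n)^s\,e^{-\gamma_+x^2/2}.
\end{equation}
Moreover, there is $\alpha_*>0$ such that, for $x>0$ with $|x^2/2-n\alpha_*|\le\alpha_*$,
\begin{equation}\label{eq.lower}
\P(T_n>x)\ge c\,n^{-1/k_+}e^{-\gamma_+x^2/2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Upper bound.} In Lemma \ref{l.tail} take $\theta=\theta'$ on $(0,u_2]$. On $(u_2,u_1]$ take $\theta=\gamma_+\pm n^{-1/2}$ with the better sign. With $b=x^2/(2n)$ we obtain
\[
\P(T_n\ge x)\le Ce^{-\theta'x^2/2}+\frac{C\sqrt n}x\,Je^{-\gamma_+x^2/2},\qquad
J=\int_{u_2}^{u_1}e^{n\Lambda(u,\gamma_+)-\sqrt n|\alpha(u)-b|}\dd u .
\]
The first term is negligible because $x\ge n^{3/10}$. Outside small fixed neighborhoods of the points of $\Z$, the integrand of $J$ is at most $e^{-cn}$. Inside them, $\alpha(u)\ge2b_0$ for some $b_0>0$. If $b\le b_0$, then $J\le Ce^{-c\sqrt n}$ and \eqref{eq.upper} follows.

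If $b>b_0$, then $x/\sqrt n$ is bounded below, and it suffices to show that $J\le Cn^{-1/k_+}$. Let $u_*\in\Z$ and $k=k(u_*)$. Both summands in \eqref{eq.k} are non-negative, so one of them vanishes to order exactly $k$. If it is the first, the neighborhood of $u_*$ contributes at most $\int_\R e^{-cn|h|^k}\dd h\le Cn^{-1/k}$. If it is the second, then $\alpha(u)-\alpha(u_*)=\pm h^{k/2}$ in a suitable analytic coordinate $h$. The contribution is then at most
\[
C\sup_{a\in\R}\int_\R e^{-\sqrt n|h^{k/2}-a|}\dd h=Cn^{-1/k}\sup_{a\in\R}\int_\R e^{-|h^{k/2}-a|}\dd h\le Cn^{-1/k}.
\]

\emph{Lower bound.} For $x>0$ we have the identity
\begin{equation}\label{eq.abel}
\int_{\{u>0:\ 2U_n(u)>x^2\}}\frac{\mathrm du}{u\sqrt{2U_n(u)-x^2}}=\frac\pi x\,\mathbf 1\{T_n>x\}.
\end{equation}
Indeed, the domain is empty unless $T_n>x$. In that case $2U_n(u)-x^2=V_n^2(u-u')(u''-u)$ with $0<u'<u''$ and $V_n^2u'u''=x^2$. The substitution $u\mapsto1/u$ gives the value $\pi/(V_n\sqrt{u'u''})$.

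Choose $u_*\in\Z$ with $k(u_*)=k_+$, and let $\alpha_*=\alpha(u_*)$. For $|u-u_*|\le n^{-1/k_+}$, the function \eqref{eq.k} is $O(1/n)$. Hence
\[
n\Lambda(u,\gamma_+)\ge-C,\qquad|n\alpha(u)-x^2/2|\le C\sqrt n .
\]
Under the tilted law with parameters $(u,\gamma_+)$, the summands of $U_n(u)$ have mean $\alpha(u)$, variance bounded below and bounded third absolute moment. Consider the event $\{0<U_n(u)-x^2/2\le K\}$. By the Berry--Esseen theorem, its tilted probability is at least $(cK-C)/\sqrt n$ for $n\ge K^2$, with $c,C$ independent of $K$. Fix $K$ with $cK-C\ge1$. Undoing the tilt, the event has probability at least $cn^{-1/2}e^{-\gamma_+x^2/2}$. Now take expectations in \eqref{eq.abel} and keep only these $u$ and this event. Since $x\ge c\sqrt n$, we obtain \eqref{eq.lower}.
\end{proof}

\subsection{Proof of Theorem \ref{t.weight}}

We establish two assertions for $x\ge0$. They extend to $x<0$ by reflection.
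\begin{enumerate}
\item[(U)] $w_*(x)\Delta_n(x)\le Cn^{-(s-2)/2}$ for all $n$ and $x$.
\item[(L)] For every large $x$ there is $n=n(x)$, with $n(x)\to\infty$, such that $w_*(x)\Delta_n(x)\ge cn^{-(s-2)/2}$.
\end{enumerate}
Assertion (L) gives the necessity in both versions of the theorem, and (U) gives the sufficiency in the $O$-version. If $w=o(w_*)$, apply \eqref{eq.gauss} on $[-A,A]$ and (U) outside, and let $A\to\infty$. This gives the sufficiency in the $o$-version.

\emph{The case $\gamma_+=1$.} Here $\kappa_+=\ell(s-2)-1$, and the hypothesis on $s$ means that $s\le\ell(s-2)$. With $d=\jx^\ell/\sqrt n$, assertion (U) reads
\[
\Delta_n(x)\le Cd^{s-2}\phi(x)/\jx .
\]
If $d\le1$, then $R_n(\jx)\le Cd^{s-2}$ by \eqref{eq.R1}, and Theorem \ref{t.rel} applies. If $d>1$, then \eqref{eq.degree} and Proposition \ref{p.one} give
\[
\Delta_n(x)\le|1-\Phi^Q_{m,n}(x)|+\P(T_n\ge x)\le C(d^{m-2}+d)\,\phi(x)/\jx ,
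\]
which suffices because $s\ge3$.

For (L), fix $d>0$, take $n=\lceil x^{2\ell}/d^2\rceil$ and let $x\to\infty$. By \eqref{eq.degree},
\[
\frac{x\,(1-\Phi^Q_{m,n}(x))}{\phi(x)}\longrightarrow P(d)=1-\sum_{r=1}^{m-2}b_rd^r,
\]
where $b_r$ is the coefficient of $x^{\ell r-1}$ in $Q_r/\phi$. By \eqref{eq.Q12}, $b_1=\mu_3/3\ne0$ if $\ell=3$, and $b_2=\mu_4/12\ne0$ if $\ell=2$. On the other hand, Proposition \ref{p.one} shows that $\limsup x\,\P(T_n\ge x)/\phi(x)$ is at most $C$ if $\ell=3$, and at most $C(1+d)$ if $\ell=2$. Here $C$ does not depend on $d$. For $d$ large enough, $|P(d)|$ exceeds this bound by at least $2$. Then $\Delta_n(x)\ge\phi(x)/x$ for large $x$, which is (L).

\emph{The case $\gamma_+<1$.} For each fixed $n$ the function $w_*\Delta_n$ is bounded on $[0,\infty)$, so we may take $n$ large. For $x\le n^{3/10}$, (U) follows from \eqref{eq.centre} with $\theta\in(\gamma_+,1)$. For $x>n^{3/10}$,
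\begin{equation}\label{eq.negl}
n^{(s-2)/2}|1-\Phi^Q_{m,n}(x)|\le Cx^C\phi(x)=o(1/w_*(x))\qquad(x\to\infty).
\end{equation}
The tail probability vanishes for $x>\sqrt n$. For $n^{3/10}<x\le\sqrt n$, \eqref{eq.upper} and $\kappa_+\le s$ give
\[
n^{(s-2)/2}\P(T_n\ge x)\le Cn^{\kappa_+/2}(x/\sqrt n)^se^{-\gamma_+x^2/2}\le C/w_*(x).
\]
This proves (U). Assertion (L) follows from \eqref{eq.lower} and \eqref{eq.negl} with $n=\lceil x^2/(2\alpha_*)\rceil$.\qed

\begin{proof}[End of the proof of Theorem \ref{t.gauss}]
Let $\theta>\gamma$. By reflection we may assume $\gamma=\gamma_+$. If $\gamma<1$, then \eqref{eq.lower} at $x=\sqrt{2\alpha_*n}$ shows that the supremum grows exponentially in $n$. If $\gamma=1$, note that for $x>\sqrt n$ the ratio $\Delta_n(x)/\phi(x)$ is the distance between $(1-\Phi(x))/\phi(x)\sim1/x$ and a polynomial. The supremum is then infinite for every $n$.
\end{proof}

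\section{Gaussian bounds in the local limit theorem for self-normalized sums}\label{s.llt}

Proposition \ref{p.main} is already a statement about densities. It remains to remove the perturbation and to control large $x$. For the latter we use the following fact, familiar from \cite{Sha99,JSW03}: if $T_n\ge x>1$, then deleting one observation leaves a self-normalized sum of at least $\sqrt{x^2-1}$. It holds because $S_n=T_{n-1}V_{n-1}+X_n\le\big((T_{n-1})_+^2+1\big)^{1/2}V_n$.

\begin{lemma}\label{l.dens}
Assume \eqref{D}, and let $n\ge2\nu+4$.
\begin{enumerate}
\item[(i)] For $h\in\R$ and $H>0$, the measure $\P\big((S_n+h)/V_n\in\cdot\,,\ V_n^2>H\big)$ has a density bounded by $Cn^{\nu+1}H^{-1/2}$.
\item[(ii)] For $0<\theta<\gamma_+$, the density of $T_n$ is at most $Cn^{\nu+1}e^{-\theta x^2/2}$ for almost all $x\ge\sqrt{\nu+4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form $S'$ and $V'$ from $X_{\nu+1},\dots,X_n$, and let $M=\min_{j>\nu}|X_j|$. Let $\Omega_0$ be the event that $|X_1|,\dots,|X_\nu|\le M$. On $\Omega_0$ we have $V'^2\le V_n^2\le V'^2+\nu M^2\le2V'^2$. Given $X_{\nu+1},\dots,X_n$, the pair $(S_n,V_n^2)$ has a density bounded by a constant. So, restricted to $\Omega_0$, the ratio $(S_n+h)/V_n$ has a conditional density of at most
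\[
C\int_{V'^2}^{V'^2+\nu M^2}\sqrt b\dd b\le CM^2V'.
\]
Let $A$ be a permutation invariant event, and let $A'\supset A\cap\Omega_0$ depend only on $X_{\nu+1},\dots,X_n$. Some $\nu$ observations are the smallest in modulus. By exchangeability, the measure $\P((S_n+h)/V_n\in\cdot\,,A)$ thus has a density bounded by $Cn^\nu\,\E[M^2V';A']$.

For (i), take $A=\{V_n^2>H\}$ and $A'=\{2V'^2>H\}$. Then
\[
\E[M^2V';A']\le\sqrt{2/H}\,\E[M^2V'^2]\le n\sqrt{2/H},
\]
because $M^2X_j^2\le X_{j'}^2X_j^2$ for an index $j'>\nu$ different from $j$.

For (ii), take $h=0$, $A=\{T_n\ge x\}$ and $A'=\{S'/V'\ge\sqrt{x^2-\nu}\}$. We have $M^2V'\le\sum_{j>\nu}|X_jX_{j'}X_{j''}|$, where $j,j',j''>\nu$ are distinct. Delete these three observations as well, and use independence and $\E|X|\le1$. This gives
\[
\E[M^2V';A']\le n\,\P\big(T_{n-\nu-3}\ge\sqrt{x^2-\nu-3}\big)\le Cne^{-\theta x^2/2}
\]
by \eqref{eq.subg}. The resulting bound holds almost everywhere on $[x,\infty)$. Letting $x$ run through the rationals proves (ii).
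\end{proof}

\begin{proof}[Proof of Theorem \ref{t.llt}]
Let $\varphi$ be the characteristic function of $(X,X^2)$. By \eqref{D} and Plancherel's theorem, $|\varphi|^{2\nu}$ is integrable. Also, $|\varphi|$ is bounded away from $1$ outside the unit disc. By Fourier inversion, for $n\ge2\nu$ the pair $(S_n,V_n^2)$ has a continuous density $g_n$ with
\[
|g_n(a,b)-g_n(a',b)|\le C|a-a'|+Ce^{-cn}.
\]
Restricted to $\{V_n^2\le H\}$, the variables $T_n$ and $T_n^\delta$ have the densities
\[
\int_0^Hg_n(x\sqrt b,b)\sqrt b\dd b\qquad\text{and}\qquad\E\int_0^Hg_n(x\sqrt b-\sqrt n\,\delta Z,b)\sqrt b\dd b .
\]
These differ by at most $CH^{3/2}\sqrt n\,\delta$. With $H=\delta^{-1/2}$, Lemma \ref{l.dens}(i) gives
\[
|f_n-f_n^\delta|\le Cn^{\nu+1}\delta^{1/4}\qquad\text{almost everywhere}.
\]
For $|x|\le n^{1/3}$ this is at most $C\phi(x)R_n(1)$. Hence \eqref{eq.main} also holds for a suitable version of $f_n$. This proves the second assertion and, by \eqref{eq.E}, the first one for $|x|\le n^{1/3}$. For $|x|>n^{1/3}$, apply Lemma \ref{l.dens}(ii) to $X$ and $-X$ with a positive exponent between $\theta$ and $\gamma$.
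\end{proof}

\section{Expansions in relative entropy and in total variation for self-normalized sums}\label{s.ent}

\begin{proof}[Proof of Theorem \ref{t.ent}]
We follow the scheme of \cite{BCG13,BR}. Let $\Psi(y)=(1+y)\log(1+y)-y$, so that $D(T_n\|Z)=\int\Psi(f_n/\phi-1)\phi$. Theorem \ref{t.llt} gives $f_n(x)\le Ce^{-cx^2}$. The region $|x|>\log n$ therefore contributes less than any power of $1/n$.

For $|x|\le\log n$ we have $R_n(\jx)\to0$ uniformly. By Theorem \ref{t.llt} and \eqref{eq.double}, $f_n/\phi-1=g+e$ there, where
\[
g=\sum_{r=j}^{m-2}\frac{q_r}\phi\,n^{-r/2},\qquad|g|\le C\jx^{3m}n^{-j/2},\qquad|e|\le C\jx^{3m}R_n(1).
\]
Both terms tend to zero uniformly, so $|\Psi(g+e)-\Psi(g)|\le C|e|(|g|+|e|)$. Since $s-2\ge j$, omitting $e$ changes the integral by $o(n^{-\sigma/2})$. Next,
\[
\Psi(g)=\sum_{i=2}^m\frac{(-1)^i}{i(i-1)}\,g^i+O(|g|^{m+1}),
\]
and the remainder is negligible because $m+1>\sigma$. Extend the integrals to $\R$ and multiply out. A product $q_{r_1}\cdots q_{r_i}$ with $r_1+\dots+r_i>\sigma$ is negligible. If this sum is odd, the integral vanishes by \eqref{eq.degree}. Finally, if $i\ge2$, all indices are at least $j$ and their sum is $2l\le\sigma$, then each index is at most $m-2$ and $i\le m$. So the coefficient of $n^{-l}$ is $c_l$.
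\end{proof}

\begin{proof}[Proof of Theorem \ref{t.tv}]
The law of $(S_2,V_2^2)$ has a non-zero absolutely continuous part (see the proof of Lemma \ref{l.C}). The convolution of two bounded integrable functions is continuous. Hence the law of $(S_4,V_4^2)$ dominates $pg$ for some $p>0$ and some smooth probability density $g$ with compact support.

Split the sample into blocks of four. The law of $(S_n,V_n^2)$ is then the convolution of $g$ with a sub-probability measure, plus a measure of mass $(1-p)^{\lfloor n/4\rfloor}$. Shifting $S_n$ by $h$ changes this law by at most $C|h|+Ce^{-cn}$ in total variation. Therefore the law of $T_n$ and the measure $f_n^\delta\dd x$ differ by at most $C\sqrt n\,\delta$ in total variation.

On $|x|\le n^{1/3}$, the integral in the theorem is thus at most $C\sqrt n\,\delta\exp(n^{2/3})+CR_n(1)$, by \eqref{eq.main} and \eqref{eq.E}. The rest of the line contributes $O(\exp(-cn^{2/3}))$, by \eqref{eq.subg} and \eqref{eq.degree}. Now use \eqref{eq.R1}.
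\end{proof}

\appendix
\section{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{l.C}]
If the law of $(S_\nu,V_\nu^2)$ has a non-zero absolutely continuous part for some $\nu$, then \eqref{C} follows from the Riemann--Lebesgue lemma. This covers \eqref{D}. It also covers non-singular $X$, with $\nu=2$, since the Jacobian of $(x_1,x_2)\mapsto(x_1+x_2,x_1^2+x_2^2)$ vanishes only on the diagonal. For symmetric $X$,
\[
\big|\E e^{i(tX+t'X^2)}\big|^2=\big|\E\cos(tX)e^{it'X^2}\big|^2\le\E\cos^2(tX)=\tfrac12\big(1+\E e^{2itX}\big).
\]
The same use of $\cos^2$ is made in \cite{BR} for the absolutely continuous part of the law.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.real}]
For real $y$ and $0<\theta\le2$,
\[
\big|e^{\theta(y-y^2/2)}-1-\theta y-\theta(\theta-1)y^2/2\big|\le C\min\{y^2,|y|^3\}.
\]
This gives both estimates for $\psi$. By convexity, the set of $\theta$ in the definition of $\gamma_+$ is an interval, so \eqref{eq.small-u} implies $\gamma_+\le1$.

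For positivity, choose $u_0$ with $\psi(u,\frac12)\le1$ on $(0,u_0]$. Let $\theta\le\frac12$ and $\lambda=\theta u$, so that $\psi(u,\theta)=\E\exp(\lambda X-\lambda^2X^2/(2\theta))$. If $\lambda\le u_0/2$, this is at most $\psi(2\lambda,\frac12)\le1$. Otherwise \eqref{eq.Y} bounds it by $e^\theta\E\exp(-u_0^2X^2/(16\theta))$, which tends to $\P(X=0)<1$ as $\theta\to0$. Thus $\gamma_+>0$.

For symmetric $X$ we have $\psi(u,1)=\E\cosh(uX)e^{-u^2X^2/2}\le1$. If $\E|X|^3<\infty$, one more Taylor term gives $\psi(u,1)=1-\mu_3u^3/3+o(u^3)$. So $\mu_3<0$ forces $\gamma_+<1$, and $\mu_3>0$ forces $\gamma_-<1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.cf}]
Let $W=X-uX^2/2$, and let $g$ be its characteristic function under the tilted law. Then $\psi(u,\theta+it)/\psi(u,\theta)=g(ut)$. By \eqref{C} there are $A,\beta>0$ such that $1-|\E e^{i\xi W}|^2\ge2\beta$ for $|\xi|\ge A$ and all $u$. Choose $M$ with $4\P(|X|>M)\le\beta$. On $\{|X|\le M\}$ the tilting density is at least some $c_1>0$, uniformly in $u\le u_1$ and $\theta\le2$. With an independent copy $(X',W')$ of $(X,W)$ we get, for $|\xi|\ge A$,
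\[
1-|g(\xi)|^2\ge c_1^2\,\E\big[1-\cos(\xi(W-W'));\ |X|,|X'|\le M\big]\ge c_1^2\beta .
\]
For $0<|\xi|<A$ let $j=\lceil A/|\xi|\rceil$. The inequality $1-\cos(jy)\le j^2(1-\cos y)$ gives
\[
1-|g(\xi)|^2\ge j^{-2}\big(1-|g(j\xi)|^2\big)\ge c\,\xi^2 .\qedhere
\]
\end{proof}

\end{document}
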